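\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\AAA}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Birational Rigidity of Clifford Quadratic Complete Intersections}
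\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Clifford algebra, noncommutative quadric, birational rigidity,
characteristic variety, log canonical singularity}
\subjclass[2020]{16S38, 16E65, 14E07, 14F22}

\begin{abstract}
We study the birational classification of Clifford quadratic complete
intersections in every dimension. We first show that the discriminant of
any smooth intersection of quadrics is log canonical, and we determine when
it is canonical. We then prove that, under an explicit rank condition, smooth
Clifford quadrics and complete intersections in Calabi-Yau quantum projective
spaces have no birational maps other than isomorphisms. In particular, these
noncommutative quadrics are not rational, or even ruled. As applications, we
classify a large class of these algebras by their characteristic varieties,
and we solve the cancellation problem for all even-dimensional Clifford
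quantum polynomial algebras.
\end{abstract}

\maketitle

\section{Introduction}

The base field $k$ is algebraically closed of characteristic $0$.
Noncommutative projective schemes can be classified up to isomorphism or up to
birational equivalence. For surfaces, the second problem is the subject of
Artin's conjecture \cite{A}. Much less is known in higher dimension, even for
quadric hypersurfaces. An integral commutative quadric is rational, and a
generic noncommutative quadric surface is birational to a quantum projective
plane \cite{PV}. One might therefore expect the birational theory of
noncommutative quadrics to be trivial. We will see that it can be as rigid as
possible.

Our objects are the Clifford quadratic complete intersections of Hu and Mori
\cite{HM}. For linearly independent symmetric matrices
$F=(F_1,\dots,F_m)\in M_n(k)^{\times m}$, put
$$
M(y)=y_1F_1+\cdots+y_mF_m,\qquad f_i(u)=u^tF_iu,
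$$
$$
A(F)=k[y_1,\dots,y_m]\langle x_1,\dots,x_n\rangle/
(x_ix_j+x_jx_i-M(y)_{ij})_{1\le i,j\le n}.
$$
If $f_1,\dots,f_m$ is a regular sequence, then $A(F)$ is a Clifford quadratic
complete intersection of length $n-m$. It is a quantum polynomial algebra for
$m=n$ and a noncommutative quadric hypersurface for $m=n-1$. The ambient
quantum projective space is Calabi-Yau exactly when $n$ is odd
\cite[Corollary 3.13]{HM}.

We call $A(F)$ \emph{nonsingular} if $\cV(f_1,\dots,f_m)\subset\PP^{n-1}$ is
smooth of codimension $m$ (empty if $m=n$). For a quadric hypersurface, this
says that its noncommutative projective scheme is smooth
\cite[Theorem 4.11, Corollary 4.12]{HM}. The characteristic varieties are the
loci $\Delta_s\subset\PP^{m-1}$ on which $M(y)$ has corank at least $s$. We
write $\Delta=\cV(\det M)$ and use the condition
\begin{equation}\tag{R}
\codim\Delta_s>s\quad\text{for every }s\ge2.
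\end{equation}
A general $F$ is nonsingular and satisfies (R). Two algebras are
\emph{birational} if their function algebras $Q(A)$, the degree zero parts of
their graded quotient rings, are Morita equivalent over $k$. The main result of
this paper is the following.

\begin{theorem}[Theorem \ref{thm.main}, Corollary \ref{cor.out}]\label{thm.i1}
Let $n$ be odd and $3\le m<n$. Suppose that $A=A(F)$ is nonsingular and
satisfies {\rm (R)}.
\begin{enumerate}
\item Let $A'$ be a Clifford quadratic complete intersection with
$\det M'\ne0$ in an odd number $n'\le n$ of variables. Then every birational
equivalence between $A$ and $A'$ is induced by an isomorphism of graded
algebras.
\item The group $\Out_kQ(A)$ is finite and isomorphic to
$\Aut_{\rm gr}(A)/k^\times$.
\item $Q(A)$ is not Morita equivalent to an Ore function ring $D(t;\sigma)$.
In particular, $A$ is not birational to a skew polynomial algebra.
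\end{enumerate}
\end{theorem}

Thus, for these algebras, the birational classification is the same as the
classification up to isomorphism. By the duality of \cite[Theorem 3.28]{HM}, it
is the projective classification of the corresponding commutative
intersections of quadrics. For example, the smooth Clifford quadric threefolds
in quantum $\PP^4$'s have $20$ birational moduli. Condition (R) cannot be
omitted, even for smooth quadrics (Example \ref{exm.skew}). There is also a
result for the ambient spaces.

\begin{theorem}[Theorem \ref{thm.amb}]
For odd $n\ge5$, two $n$-dimensional Clifford quantum polynomial algebras with
smooth incidence varieties $\{(y,u)\mid M(y)u=0\}$ are birational if and only
if they are isomorphic. The smoothness condition holds for general $F$.
\end{theorem}

Both theorems rest on the following statement, which needs no generality
assumption.

\begin{theorem}[Theorem \ref{thm.lc}]\label{thm.i3}
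If $A(F)$ is nonsingular, then the pair $(\PP^{m-1},\Delta)$ is log canonical.
It is canonical if and only if {\rm (R)} holds.
\end{theorem}

For $m=3$, this recovers the classical fact that a smooth intersection of three
quadrics has a nodal discriminant \cite{B1}. In general, $\Delta$ has points of
high multiplicity. We control them by counting jets, and the key step is the
substitution $t\mapsto t^{-1}$ in Lemma \ref{lem.jet}.

Section 5 gives two applications. The first extends the classification by
characteristic varieties, obtained for $n=3$ in \cite[Theorem 4.21]{HM}, to
higher dimension.

\begin{theorem}[Theorem \ref{thm.tor}, Theorem \ref{thm.can}]
\begin{enumerate}
\item[]
\item For $4\le m\le n$, a nonsingular $A(F)$ satisfying {\rm (R)} is
determined, among nonsingular algebras, by the hypersurface
$\Delta\subset\PP^{m-1}$.
\item Every Clifford quantum polynomial algebra of even dimension $n\ge4$ is
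strongly cancellative.
\end{enumerate}
\end{theorem}

Ramification data are the basis of the birational theory of orders on surfaces
\cite{CI}. In that theory, $\Delta$ would receive the coefficient $\frac12$.
For our quadrics, $K_{\PP^{m-1}}+\frac12\Delta$ is anti-ample, so we use the
coefficient $1$ instead. The degree estimate in Lemma \ref{lem.NF} is then the
classical Noether-Fano argument for Cremona equivalence of hypersurfaces (see
\cite{MP}). The closest birational result that we know is that of Hoffmann and
Reede \cite{HR}, who recover a genus two Jacobian from a Brauer class on
$\PP^3$ ramified along a Kummer quartic. Bath and Musta\c t\u a \cite{BM}
compare the singularities of a determinantal hypersurface with those of its
incidence variety, and our jet count starts with a comparison of this kind.
The description of symmetric matrices by their cokernels is standard, and
their uniqueness has long been studied (see \cite{B2,P}). Cancellation by
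discriminants goes back to \cite{BZ}, which includes the algebras
$k_{-1}[x_1,\dots,x_n]$ for even $n$ (see also \cite{CYZ}).

We do not treat algebras that are not of Clifford type. For even $n$, we obtain
only a weaker birational statement (Corollary \ref{cor.even}).

\section{Preliminaries}

\subsection{Definitions and notations}

We assume $3\le m\le n$ and keep the notation of the introduction. Put
$R=k[y_1,\dots,y_m]$, $\PP=\operatorname{Proj}R$, $K=k(\PP)$ and
$\delta=\det M$. Let $H$ be a hyperplane in $\PP$. In $A(F)$, we have
$\deg x_i=1$ and $\deg y_j=2$, but when discussing $R$-modules and sheaves we
give $y_j$ degree $1$. Objects attached to a second sequence $F'$ carry a
prime. The empty set has infinite codimension.

The algebra $A(F)$ is a free $R$-module on the monomials
$x_{i_1}\cdots x_{i_s}$ with $i_1<\cdots<i_s$. The central quadrics of a
Clifford quantum polynomial algebra are the linear forms in the $y_j$
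\cite[Corollary 3.20]{HM}, and every regular sequence of quadrics extends to
one of length $n$. Hence the Clifford quadratic complete intersections of
length $n-m$ are exactly the algebras $A(F)$ with $f_1,\dots,f_m$ a regular
sequence. In the notation of \cite{HM}, $\Delta_s=X_A^{(n-s+1)}$.

The entries of $M$ span the linear forms of $R$. Therefore a graded isomorphism
$A(F')\to A(F)$ is the same as a pair $(g,P)\in\GL_m(k)\times\GL_n(k)$ such
that
\begin{equation}\label{eq.iso}
M'(gy)=P^tM(y)P.
\end{equation}

By the Jacobian criterion, $F$ is nonsingular if and only if
\begin{equation}\label{eq.ns}
f_1,\dots,f_m\text{ have no common zero in }\PP(\ker M(z))
\text{ for any }z\in\PP.
\end{equation}
A general $F$ is nonsingular by Bertini's theorem. It also satisfies (R),
because the symmetric matrices of corank at least $s$ have codimension
$s(s+1)/2$.

\subsection{Function algebras}

Suppose that $\delta\ne0$. The graded quotient ring $Q_{\rm gr}(A)$ of $A=A(F)$
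is obtained by inverting the nonzero homogeneous elements of $R$. Its degree
zero part $Q(A)$ is the even Clifford algebra of the quadratic form $M/y_1$
over $K$. If $n$ is odd, then $Q(A)$ is central simple over $K$, and we write
$\alpha\in\operatorname{Br}K$ for its class. It need not be a division algebra.

\begin{definition}
For odd $n$ and $n'$, a \emph{birational equivalence} between $A(F)$ and
$A(F')$ is a birational map $\phi:\PP\dashrightarrow\PP'$ with
$\phi^*\alpha'=\alpha$.
\end{definition}

Such a map exists if and only if the function algebras are Morita equivalent
over $k$. By the Skolem-Noether theorem, $\Out_kQ(A)$ is the group of
birational self-equivalences of $A$.

For a prime divisor $D$ on a smooth model of $K$, the class $\alpha$ has a
\emph{residue} in $k(D)^\times/k(D)^{\times2}$, which depends only on the
valuation $\ord_D$. We say that $\alpha$ is \emph{ramified} along $D$ if this
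residue is nontrivial.

\subsection{Singularities of pairs}

Let $X$ be smooth and let $D$ be an effective divisor on $X$. For a prime
divisor $E$ on a smooth birational model $Y\to X$, put
$a(E)=1+\ord_EK_{Y/X}$. The pair $(X,D)$ is \emph{log canonical} if
$a(E)-\ord_ED\ge0$ for every $E$. It is \emph{canonical} if, in addition,
$a(E)-\ord_ED\ge1$ for every exceptional $E$. We use two known results.

\begin{theorem}[Musta\c t\u a \cite{M}]\label{thm.mus}
Let $0\ne d\in k[y_1,\dots,y_s]$ and $\Lambda_l=k[t]/(t^l)$. The pair
$(\AAA^s,\cV(d))$ is log canonical if and only if
$$
\dim\{y\in\Lambda_l^s\mid d(y)=0\}\le(s-1)l\quad\text{for every }l\ge1.
$$
\end{theorem}

\begin{theorem}[Inversion of adjunction \cite{K}]\label{thm.inv}
Let $W\subset X$ be a smooth divisor with no component in the support of $D$.
If $(W,D|_W)$ is log canonical near $z\in W$, then $(X,D+W)$ is log canonical
near $z$.
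\end{theorem}

\section{Singularities of Characteristic Varieties}

In this section, we prove Theorem \ref{thm.i3}. The essential case is that of
$s$ quadrics in $s$ variables.

\subsection{Base point free systems}

\begin{lemma}\label{lem.jet}
Let $G_1,\dots,G_s\in M_s(k)$ be symmetric matrices such that the quadrics
$u^tG_iu$ have no common zero in $\PP^{s-1}$. Put $G(y)=\sum y_iG_i$ and
$d=\det G$. Then $d\ne0$, and $(\AAA^s,\cV(d))$ is log canonical.
\end{lemma}

\begin{proof}
Fix $l\ge1$, write $\Lambda=\Lambda_l$, and consider
\begin{align*}
Z&=\{(y,u)\in\Lambda^s\times\Lambda^s\mid G(y)u=0\},\\
Z'&=\{(v,u)\in\Lambda^s\times\Lambda^s\mid v^tG_iu=0\text{ for all }i\}.
\end{align*}
For fixed $u$, the fibers of $Z$ and $Z'$ are the kernels of the square matrix
$(G_1u,\dots,G_su)\in M_s(\Lambda)$ and of its transpose. By the Smith normal
form, these kernels have the same dimension. Hence $\dim Z=\dim Z'$.

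We claim that $\dim Z'\le sl$. Represent $u$ by a vector $u(t)$ of polynomials
of degree less than $l$, and let $W$ be the linear space of pairs
$$
(t^{l-1}u(t^{-1}),\,u(t)).
$$
Since $Z'$ is a cone in $k^{2sl}$ and $\dim W=sl$, it is enough to show that
$Z'\cap W=0$. Take a point of $Z'\cap W$ and put
$$
p_i(t)=u(t^{-1})^tG_iu(t)\in k[t,t^{-1}].
$$
We have $t^{l-1}p_i\equiv0\pmod{t^l}$, so the coefficient of $t^j$ in $p_i$
vanishes for every $j\le0$. Since $G_i$ is symmetric, $p_i(t^{-1})=p_i(t)$, and
therefore $p_i=0$. If $u\ne0$, write $u=(t-1)^ew$ with $w(1)\ne0$. Then
$w(t^{-1})^tG_iw(t)=0$ for every $i$. Setting $t=1$ shows that $w(1)$ is a
common zero of the quadrics, a contradiction. This proves the claim.

Now suppose that $d(y)=0$ in $\Lambda$. The Smith normal form of $G(y)$ is
$\operatorname{diag}(t^{e_1},\dots,t^{e_s})$ with $0\le e_i\le l$ and
$\sum e_i\ge l$, so $\dim_k\ker G(y)\ge l$. Consequently,
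$$
\dim\{y\in\Lambda^s\mid d(y)=0\}\le\dim Z-l\le(s-1)l.
$$
In particular $d\ne0$, and Theorem \ref{thm.mus} applies.
\end{proof}

\subsection{Nonsingular systems}

\begin{theorem}\label{thm.lc}
Suppose that $F$ is nonsingular.
\begin{enumerate}
\item The polynomial $\delta$ is nonzero, and its multiplicity at $z\in\PP$ is
the corank of $M(z)$. Moreover, $\codim\Delta_s\ge s$ for every $s$.
\item Let $E$ be a prime divisor over $\PP$ with center $Z$. If $Z$ has
codimension $c$ and $M$ has generic corank $s$ on $Z$, then
$$
a(E)-\ord_E\Delta\ge c-s\ge0.
$$
In particular, $(\PP,\Delta)$ is log canonical.
\item The pair $(\PP,\Delta)$ is canonical if and only if {\rm (R)} holds. In
this case, $\Delta$ is integral, normal, and not uniruled.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z\subset\PP$ be any irreducible closed subset, of codimension $c$ and
generic corank $s$. Choose a general point $z\in Z$, and work in an affine
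chart containing it. If $s=0$, then $\delta(z)\ne0$, and (2) is the standard
inequality $a(E)\ge c$. Assume that $s\ge1$.

After a constant change of basis,
$$
M=\begin{pmatrix}M_1&M_2\\M_2^t&M_3\end{pmatrix},
$$
where $M_1$ has size $s$, $M_1(z)=0$, $M_2(z)=0$, and $M_3(z)$ is invertible.
Near $z$, put $N=M_1-M_2M_3^{-1}M_2^t$. Then $\delta$ is a unit times $\det N$,
and $N$ vanishes on $Z$. The differential $dN_z=dM_1$ maps $T_z\PP$ onto the
span of the quadrics $f_i|_{\ker M(z)}$, and it kills $T_zZ$.

By \eqref{eq.ns}, we can choose $s$ tangent vectors whose images
$G_1,\dots,G_s$ have no common zero. These images are linearly independent.
Let $T\cong\AAA^s$ be the affine space through $z$ in the chosen directions,
with origin $z$. Then $T_zT\cap T_zZ=0$, so $c\ge s$. By Lemma \ref{lem.jet},
the lowest form of $\delta|_T$ is a nonzero multiple of $\det\sum y_iG_i$,
which has degree $s$. Also, $\det N$ vanishes to order at least $s$ at $z$.
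Since $Z$ was arbitrary, this proves (1).

For (2), consider the polynomial $\tau^{-s}\delta|_T(\tau y)$ on
$T\times\AAA^1$. Its restriction to $\tau=0$ defines a log canonical pair by
Lemma \ref{lem.jet}. By Theorem \ref{thm.inv}, the polynomial defines a log
canonical pair at $(0,\tau)$ for some $\tau\ne0$. Over $\tau\ne0$, this pair is
isomorphic to $(T,\Delta|_T)\times\mathbb G_m$. Hence $(T,\Delta|_T)$ is log
canonical at $z$.

In $\cO_{\PP,z}$, the sum $I_Z+I_T$ is the maximal ideal. Thus
$\cO_{\PP,z}/(I_Z\cap I_T)=\cO_{Z,z}\times_k\cO_{T,z}$ has embedding dimension
$\dim Z+s$. It follows that $I_Z\cap I_T$ contains functions
$w_1,\dots,w_{c-s}$ with independent differentials. Extend them to generators
$w_1,\dots,w_{m-1-s}$ of $I_T$. Repeated use of Theorem \ref{thm.inv} shows
that $(\PP,\Delta+\sum_j\cV(w_j))$ is log canonical near $z$. Therefore
$$
a(E)\ge\ord_E\Delta+\sum_{j=1}^{c-s}\ord_Ew_j\ge\ord_E\Delta+c-s.
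$$

For (3), assume (R) and let $E$ be exceptional. Then $c\ge2$, so $c>s$ when
$s\le1$, and (R) gives $c>s$ when $s\ge2$. The pair is therefore canonical by
(2). Conversely, if $\Delta_s$ has a component of codimension $s\ge2$, then
blowing up its generic point gives $a(E)=s\le\ord_E\Delta$.

Finally, assume (R). By (1), $\operatorname{Sing}\Delta=\Delta_2$, which has
codimension at least $2$ in $\Delta$. Hence the connected hypersurface $\Delta$
is normal and integral. On a log resolution $p:Y\to\PP$, its strict transform
satisfies
\begin{equation}\label{eq.can}
K_Y+\widetilde\Delta\sim(n-m)p^*H+B,
\end{equation}
where $B$ is effective and $p$-exceptional. By adjunction,
$\widetilde\Delta$ has an effective canonical divisor, so it is not uniruled.
\end{proof}

\section{Birational Rigidity}

In this section, we recover $F$ from the ramification of $\alpha$, and then
show that this ramification prevents nonlinear birational equivalences.

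\subsection{Ramification}

Put $L=\operatorname{coker}(M:R(-1)^n\to R^n)$, and let $\cL$ be the associated
sheaf. Write $e_1,\dots,e_n$ for its generating sections.

\begin{lemma}\label{lem.coker}
Suppose that $\delta\ne0$ and that the scheme $\Delta$ is normal.
\begin{enumerate}
\item The sheaf $\cL$ is reflexive of rank one on $\Delta$, and
$L=\bigoplus_jH^0(\cL(j))$. On the smooth locus of $\Delta$, the rule
$e_i\otimes e_j\mapsto\adj(M)_{ij}$ defines an isomorphism
$\cL^{\otimes2}\cong\cO(n-1)$.
\item If $\Delta'=\Delta$ and $\cL'\cong\cL$, then $M'=P^tMP$ for some
$P\in\GL_n(k)$.
\item If $P\in\GL_n(k)$ and $P^tMP$ is a scalar multiple of $M$, then $P$ is
scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The module $L$ is maximal Cohen-Macaulay over $R/(\delta)$, and it has rank
one because $\delta$ is reduced. It is therefore reflexive. Since $m\ge3$, we
have $H^1(\PP,\cO(j))=0$ for every $j$, which gives the description of $L$. At
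a smooth point of $\Delta$, the corank of $M$ is one, so $\cL$ is invertible
and $\adj(M)\ne0$ there. The pairing is well defined because
$\adj(M)M=\delta I$.

(2) The minimal resolutions of $L$ and $L'$ are isomorphic, so $M'=P_1MP_2$ for
constant invertible matrices $P_1,P_2$. By symmetry,
$M(P_2P_1^{-t})=(P_1^{-1}P_2^t)M$. Thus $P_1^{-1}P_2^t$ induces an endomorphism
of $\cL$. Since $\operatorname{End}\cL=k$ and $L_0=k^n$, this matrix is scalar.
Hence $M'=cP_1MP_1^t$, and we absorb a square root of $c$.

(3) The matrix $P^{-t}$ induces an endomorphism of $\cL$, so it is scalar for
the same reason.
\end{proof}

\begin{lemma}\label{lem.ram}
Suppose that $n$ is odd and $\delta\ne0$.
\begin{enumerate}
\item The class $\alpha$ is unramified along every prime divisor of $\PP$ that
is not contained in $\Delta$.
\item If $\Delta$ is normal, then the residue of $\alpha$ along $\Delta$ is
$$
\rho=\adj(M)_{ii}/y_1^{n-1}
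$$
for any $i$ such that this function is nonzero on $\Delta$. It is not a square.
\item If $\Delta'=\Delta$ is normal and $\alpha,\alpha'$ have the same residue
along $\Delta$, then $M'=P^tMP$ for some $P\in\GL_n(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A multiple of $M$ is unimodular over the local ring of the divisor, and its
even Clifford algebra is Azumaya.

(2) A suitable $i$ exists because $\adj(M)$ is symmetric of rank one at the
generic point of $\Delta$. The function $\pi=\delta/y_1^n$ is a uniformizer
there. We have $M/y_1\cong q_0\perp\langle\pi/\rho\rangle$, where $q_0$ is
obtained by deleting row and column $i$. It is unimodular, of even rank and of
determinant $\rho$. All nonzero constants are squares, so the standard formulas
for Clifford algebras \cite[Chapter V]{L} give
$$
\alpha=[C((\pi/\rho)q_0)]=[C(q_0)]+(\pi/\rho,\rho).
$$
The first term is unramified, and the quaternion class has residue $\rho$.

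On the smooth locus of $\Delta$, Lemma \ref{lem.coker} (1) gives
\begin{equation}\label{eq.rho}
\dv\rho=2\Bigl(\dv e_i-\frac{n-1}2\dv y_1\Bigr).
\end{equation}
If $\rho$ were a square, then $\cL\cong\cO_\Delta(\frac{n-1}2)$ by reflexivity.
This is impossible, since $n\ge3$ and $H^0(\cL(-1))=L_{-1}=0$.

(3) If $\rho/\rho'$ is a square, then \eqref{eq.rho} gives $\cL\cong\cL'$ on the
smooth locus, and hence on $\Delta$. Apply Lemma \ref{lem.coker} (2).
\end{proof}

\subsection{Clifford quadratic complete intersections}

For a birational map $\phi:\PP\dashrightarrow\PP'$, let $\phi_*\Delta$ be the
strict transform of $\Delta$. It is zero if $\Delta$ is contracted.

\begin{lemma}\label{lem.NF}
If $F$ is nonsingular and satisfies {\rm (R)}, then
$$
\deg\phi_*\Delta\ge m+(n-m)\deg\phi^{-1}\ge n.
$$
In particular, if $m<n$ and $\deg\phi_*\Delta\le n$, then $\phi$ is linear.
\end{lemma}

\begin{proof}
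Choose the resolution in \eqref{eq.can} so that $q=\phi p$ is a morphism. Apply
$q_*$ and take degrees on $\PP'$. We have $\deg q_*K_Y=-m$,
$\deg q_*p^*H=\deg\phi^{-1}$ and $\deg q_*B\ge0$. This gives the inequality.
\end{proof}

\begin{theorem}\label{thm.main}
Let $n$ be odd and $m<n$. Suppose that $F$ is nonsingular and satisfies
{\rm (R)}. Let $F'$ consist of matrices of odd size $n'\le n$, with
$\delta'\ne0$. Then every birational equivalence $\phi$ between $A(F)$ and
$A(F')$ is induced by an isomorphism of graded algebras.
\end{theorem}

\begin{proof}
Comparing dimensions gives $m'=m$. By Theorem \ref{thm.lc} and Lemma
\ref{lem.ram} (2), the class $\alpha$ is ramified along the prime divisor
$\Delta$. By Lemma \ref{lem.NF}, this divisor is not contracted. Hence
$\alpha'$ is ramified along $\phi_*\Delta$, and Lemma \ref{lem.ram} (1) shows
that $\phi_*\Delta\subset\Delta'$. Thus $\deg\phi_*\Delta\le n'\le n$.

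By Lemma \ref{lem.NF}, the map $\phi$ is linear, $n'=n$, and
$\phi(\Delta)=\Delta'$ as divisors. Lift $\phi$ to $g\in\GL_m(k)$. The matrices
$M(y)$ and $M'(gy)$ define the same hypersurface and the same residue, so
Lemma \ref{lem.ram} (3) gives \eqref{eq.iso}.
\end{proof}

\begin{corollary}\label{cor.out}
For $A=A(F)$ as in Theorem \ref{thm.main}, the group $\Out_kQ(A)$ is finite and
isomorphic to $\Aut_{\rm gr}(A)/k^\times$. Moreover, $Q(A)$ is not Morita
equivalent to $D(t;\sigma)$ for any division $k$-algebra $D$ and any
$\sigma\in\Aut_kD$.
\end{corollary}

\begin{proof}
The map $\Aut_{\rm gr}(A)\to\Out_kQ(A)$ is surjective by Theorem
\ref{thm.main}. Its kernel is $k^\times$ by Lemma \ref{lem.coker} (3). Its
image is an algebraic subgroup of $\operatorname{PGL}_m$, and acts faithfully
on $\Delta$ because $\Delta$ is irreducible and spans $\PP$. If this group were
infinite, it would contain $\mathbb G_a$ or $\mathbb G_m$, and $\Delta$ would
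be uniruled. This contradicts Theorem \ref{thm.lc} (3).

Suppose that $Q(A)$ is Morita equivalent to $D(t;\sigma)$. Then $t$ satisfies a
nontrivial equation $\sum z_it^i=0$ with central coefficients. For
$c\in k^\times$, consider the automorphism which fixes $D$ and sends $t$ to
$ct$. If it fixes the center, then $\sum c^iz_it^i=0$. By the Vandermonde
determinant, this holds for only finitely many $c$. We obtain infinitely many
automorphisms of $K$ preserving $\alpha$, a contradiction.
\end{proof}

The function algebra of a skew polynomial algebra in at least two variables has
the form $D(t;\sigma)$, so Theorem \ref{thm.i1} is proved.

\begin{remark}
For odd $n$ and $3\le m<n$, the birational classes of these algebras are the
$\operatorname{PGL}_n$-orbits in a dense open subset of the Grassmannian of
$m$-dimensional spaces of quadrics. Their stabilizers are finite. Hence they
depend on
$$
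m\Bigl(\frac{n(n+1)}2-m\Bigr)-n^2+1
$$
parameters.
\end{remark}

\begin{example}\label{exm.skew}
Let $n\ge5$ be odd and $A=k_{-1}[x_1,\dots,x_n]/(x_1^2+\cdots+x_n^2)$. Here
$M=\operatorname{diag}(y_1,\dots,y_n)$ on the hyperplane $\sum y_i=0$. The dual
complete intersection is $u_1^2=\cdots=u_n^2$, so $A$ is nonsingular. Condition
(R) fails, since $\Delta_2$ has codimension $2$.

For $c\in k^\times$, there is a birational map which fixes
$y_1+y_2,y_3,\dots,y_n$ and multiplies $y_1/y_2$ by $c$. It preserves $\alpha$,
because
$$
\langle y_1,y_2\rangle\cong(y_1+y_2)\langle1,y_1/y_2\rangle
$$
and $c$ is a square. Thus $\Out_kQ(A)$ is infinite.
\end{example}

\subsection{Clifford quantum polynomial algebras}

When $m=n$, Lemma \ref{lem.NF} no longer forces $\phi$ to be linear. We use
instead the incidence scheme
$$
\Gamma=\{(y,u)\in\PP\times\PP^{n-1}\mid M(y)u=0\}.
$$
At each point $(y,u)$, the linear map $F\mapsto M(y)u$ is surjective. By
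generic smoothness, $\Gamma$ is therefore smooth for general $F$. For $n=5$,
the geometry of $\Gamma$ is studied in \cite{HT}.

\begin{theorem}\label{thm.amb}
Let $n\ge5$ be odd. Suppose that $A(F)$ and $A(F')$ are $n$-dimensional
Clifford quantum polynomial algebras with $\Gamma$ and $\Gamma'$ smooth. If
they are birational, then they are isomorphic as graded algebras.
\end{theorem}

\begin{proof}
The sequence $F$ is base point free, hence nonsingular. By Theorem
\ref{thm.lc} (1), $\Gamma$ has dimension $n-2$. It is thus a smooth complete
intersection of $n$ divisors of type $(1,1)$. It is irreducible, $K_\Gamma=0$,
and the Lefschetz theorem gives $\Pic\Gamma=\ZZ H\oplus\ZZ H_u$, where $H_u$
comes from the second factor. A component of $\Delta_s$ of codimension $s\ge2$
would give a second component of $\Gamma$. Hence (R) holds, and
$\Gamma\to\Delta$ is a birational morphism onto a normal variety. It is an
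isomorphism outside $\Delta_2$.

On $\Gamma$, we have $\adj(M(y))=\lambda\,uu^t$ for a section $\lambda$ of
$(n-1)H-2H_u$. This section vanishes exactly over $\Delta_2$, and its divisor
is nonzero. The exceptional prime divisors of $\Gamma\to\Delta$, together with
$H$, are linearly independent in $\Pic\Gamma$. There is therefore exactly one
such divisor $E$, and $\dv\lambda=eE$, where $e$ divides $2$.

We have $\rho=\lambda u_i^2/y_1^{n-1}$. If $e=2$, then $\dv\rho$ is twice a
divisor. Since $\Pic\Gamma$ is torsion-free, $\rho$ would be a square, contrary
to Lemma \ref{lem.ram} (2). Thus $E$ is the unique prime divisor of $\Gamma$
along which $\rho$ has odd order. The same holds for $F'$.

Let $\phi$ be a birational equivalence. By Lemmas \ref{lem.NF} and
\ref{lem.ram}, it induces a birational map $\psi:\Delta\dashrightarrow\Delta'$
which matches the square classes of $\rho$ and $\rho'$. Since $K_\Gamma$ and
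$K_{\Gamma'}$ are trivial, the induced map $\Gamma\dashrightarrow\Gamma'$ is an
isomorphism in codimension one \cite[Theorem 3.52]{KM}. It sends $E$ to $E'$,
so $\psi$ is also an isomorphism in codimension one.

The class group of $\Delta$ is $\Pic\Gamma/\ZZ E$, which has rank one. Hence
$\psi$ identifies positive multiples of $H$ and $H'$. Comparing their section
rings shows that $\psi$ is an isomorphism. Since $\dim\Delta\ge3$, we have
$\Pic\Delta=\ZZ H$ \cite[XII, Corollaire 3.7]{G}. It follows that $\psi$
preserves $\cO(1)$ and is induced by some $g\in\GL_n(k)$. Apply Lemma
\ref{lem.ram} (3) to $M(y)$ and $M'(gy)$.
\end{proof}

\section{Applications}

\subsection{Classification by characteristic varieties}

In this subsection, $n$ may have either parity.

\begin{theorem}\label{thm.tor}
Let $m\ge4$. Suppose that $F,F'$ are nonsingular and that $F$ satisfies
{\rm (R)}. Then $A(F)\cong A(F')$ as graded algebras if and only if $\Delta$
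and $\Delta'$ are projectively equivalent.
\end{theorem}

\begin{proof}
One direction follows from \eqref{eq.iso}. For the other, assume that
$\Delta=\Delta'$. By Theorem \ref{thm.lc} (1), $M$ and $M'$ have the same corank
at every point. Put $\overline R=R/(\delta)$ and $N=\Hom_{\overline R}(L,L')$.
By Lemma \ref{lem.coker} (1), $N$ is reflexive of rank one, and its reflexive
square is $\overline R$ as a graded module.

We first show that $N$ is free in codimension two. Since
$\dim\overline R\ge3$, it is enough to consider a singular point $\xi$ of
codimension two on $\Delta$. By (R), the corank at $\xi$ is $2$. A base point
free pencil of binary quadrics has two distinct singular members. The local
description in the proof of Theorem \ref{thm.lc} therefore shows that the
quadratic part of $\delta$ at $\xi$ has rank at least $2$. After completing and
passing to an algebraic closure of the residue field, the normal singularity
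becomes $vw=z^j$ for some $j\ge2$. Its class group is cyclic, so it has at most
one element of order two. Both $\cL$ and $\cL'$ have order two in this group,
because they need two generators and have trivial square. Thus their classes
agree, and $N$ is free at $\xi$ by faithful flatness.

The double cover $\operatorname{Spec}(\overline R\oplus N)\to
\operatorname{Spec}\overline R$ is \'etale wherever $N$ is free. Over a local
complete intersection ring of dimension at least three, every finite \'etale
cover of the punctured spectrum extends to a finite \'etale cover of the
spectrum \cite[X, Th\'eor\`eme 3.4]{G}. Apply this at a generic point of the
non-free locus of $N$. By reflexivity, the extension is $\overline R\oplus N$,
so $N$ is free at that point, a contradiction.

Hence $N$ is graded free. Its square has no degree shift, so
$N\cong\overline R$ and $L\cong L'$. Lemma \ref{lem.coker} (2) completes the
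proof.
\end{proof}

\begin{corollary}\label{cor.even}
Let $n$ be even and $4\le m<n$. Suppose that $F,F'\in M_n(k)^{\times m}$ are
nonsingular and that $F$ satisfies {\rm (R)}. If $Q_{\rm gr}(A(F))$ and
$Q_{\rm gr}(A(F'))$ are isomorphic as graded algebras, then so are $A(F)$ and
$A(F')$.
\end{corollary}

\begin{proof}
The degree zero part of the center of $Q_{\rm gr}(A(F))$ is $K$, while the
center of $Q(A(F))$ is $K(\sqrt{\delta/y_1^n})$. The isomorphism thus gives a
birational map $\phi:\PP\dashrightarrow\PP'$ which matches these quadratic
extensions. The first extension is ramified along $\Delta$, so
$\phi_*\Delta\subset\Delta'$. By Lemma \ref{lem.NF}, $\phi$ is linear and
$\phi(\Delta)=\Delta'$. Now use Theorem \ref{thm.tor}.
\end{proof}

\subsection{Cancellation}

An algebra $S$ is \emph{strongly cancellative} if
$S[t_1,\dots,t_d]\cong S'[t_1,\dots,t_d]$ implies $S\cong S'$ for every $d$ and
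every algebra $S'$ \cite{BZ}. The next theorem does not require (R).

\begin{theorem}\label{thm.can}
Let $S$ be a Clifford quantum polynomial algebra of even dimension $n\ge4$.
Then every locally nilpotent derivation of $S[t]=S[t_1,\dots,t_d]$ vanishes on
$S$, and $S$ is strongly cancellative.
\end{theorem}

\begin{proof}
The algebra $S$ is a domain \cite{AL} with center $R$ \cite[Theorem 3.18]{HM}.
A locally nilpotent derivation $\partial$ defines a $\mathbb G_a$-action on
$S[t]$ and on its center $R[t]$. The fiber of $S[t]$ over a closed point of
$\operatorname{Spec}R[t]$ is semisimple if and only if $\delta$ is nonzero
there. Hence $\cV(\delta)$ is stable. The polynomial $\delta$ is reduced by
Theorem \ref{thm.lc}, and $\mathbb G_a$ has no nontrivial characters, so
$\delta$ is invariant.

Suppose that $\partial R\ne0$, and put $U=\PP\setminus\Delta$. Along a general
orbit, $y$ is nonconstant, while $\delta(y)$ is a nonzero constant. The image
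of this orbit in $U$ is therefore nonconstant. It follows that there is a
dominant, generically finite morphism $\AAA^1\times T\to U$ for some variety
$T$. Thus $U$ has logarithmic Kodaira dimension $-\infty$
\cite[Chapter 11]{I}.

On the other hand, $K_\PP+\Delta\sim0$, and $(\PP,\Delta)$ is log canonical by
Theorem \ref{thm.lc}. On a log resolution $Y$ that is an isomorphism over $U$,
with reduced boundary $D$, the divisor $K_Y+D$ is therefore linearly equivalent
to an effective divisor. This is a contradiction, so $\partial R=0$.

Every element of $S$ is algebraic over $R$. Since the degree with respect to
$\partial$ is additive on products in the domain $S[t]$, such an element has
degree at most zero. Hence $\partial S=0$.

Now identify $S[t]$ with $S'[t']$. Applying the first assertion to the
derivations $\partial/\partial t_j'$ gives $S\subset S'$. The centers satisfy
$R[t]=Z(S')[t']$, so $Z(S')$ is an algebraic extension of $R$ inside $R[t]$.
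Thus $Z(S')=R$ and $R[t]=R[t']$. It follows that $S'[t']=S[t']$, and comparing
coefficients gives $S'=S$.
\end{proof}

\begin{thebibliography}{CYZ}

\bibitem[A]{A} M. Artin, \emph{Some problems on three-dimensional graded
domains}, Representation Theory and Algebraic Geometry, London Math. Soc.
Lecture Note Ser. 238, 1997.

\bibitem[AL]{AL} M. Aubry and J.-M. Lemaire, \emph{Zero divisors in enveloping
algebras of graded Lie algebras}, J. Pure Appl. Algebra 38 (1985).

\bibitem[BM]{BM} D. Bath and M. Musta\c t\u a, \emph{On singularities of
determinantal hypersurfaces}, arXiv:2601.22072.

\bibitem[B1]{B1} A. Beauville, \emph{Vari\'et\'es de Prym et jacobiennes
interm\'ediaires}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

\bibitem[B2]{B2} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan
Math. J. 48 (2000).

\bibitem[BZ]{BZ} J. Bell and J. J. Zhang, \emph{Zariski cancellation problem
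for noncommutative algebras}, Selecta Math. 23 (2017).

\bibitem[CI]{CI} D. Chan and C. Ingalls, \emph{The minimal model program for
orders over surfaces}, Invent. Math. 161 (2005).

\bibitem[CYZ]{CYZ} K. Chan, A. Young and J. J. Zhang, \emph{Discriminant
formulas and applications}, Algebra Number Theory 10 (2016).

\bibitem[G]{G} A. Grothendieck, \emph{Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)},
North-Holland, 1968.

\bibitem[HR]{HR} N. Hoffmann and F. Reede, \emph{A birational Torelli theorem
with a Brauer class}, arXiv:1909.05541.

\bibitem[HT]{HT} S. Hosono and H. Takagi, \emph{Mirror symmetry and projective
geometry of Reye congruences I}, J. Algebraic Geom. 23 (2014).

\bibitem[HM]{HM} H. Hu and I. Mori, \emph{Clifford quadratic complete
intersections}, arXiv preprint, 2023. Numbering refers to the preprint.

\bibitem[I]{I} S. Iitaka, \emph{Algebraic Geometry}, Graduate Texts in Math.
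76, Springer, 1982.

\bibitem[K]{K} M. Kawakita, \emph{Inversion of adjunction on log canonicity},
Invent. Math. 167 (2007).

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational Geometry of
Algebraic Varieties}, Cambridge Univ. Press, 1998.

\bibitem[L]{L} T. Y. Lam, \emph{Introduction to Quadratic Forms over Fields},
Amer. Math. Soc., 2005.

\bibitem[MP]{MP} M. Mella and E. Polastri, \emph{Equivalent birational
embeddings II: divisors}, Math. Z. 270 (2012).

\bibitem[M]{M} M. Musta\c t\u a, \emph{Singularities of pairs via jet schemes},
J. Amer. Math. Soc. 15 (2002).

\bibitem[P]{P} J. Piontkowski, \emph{Linear symmetric determinantal
hypersurfaces}, Michigan Math. J. 54 (2006).

\bibitem[PV]{PV} D. Presotto and M. Van den Bergh, \emph{Noncommutative
versions of some classical birational transformations}, J. Noncommut. Geom. 10
(2016).

\end{thebibliography}
\end{document}
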